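\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyphens]{url}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^3}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
\newcommand{\bw}{\bar w}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Failure of Determining Modes for 3D NSE]{The Three Dimensional Navier-Stokes Equations Need Not Have Finitely Many Determining Modes}
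\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Foias-Prodi theorem on determining modes fails for Leray-Hopf weak solutions of the three dimensional Navier-Stokes equations (3D NSE). There is a time-periodic force on the torus, bounded together with all its spatial derivatives, with the following property. For \emph{every} $N$, an arbitrarily small smooth perturbation of this force admits two distinct time-periodic Leray-Hopf solutions whose Fourier modes of wave number at most $N$ \emph{coincide for all times}. We also obtain a single force of the same regularity for which no finite set of modes is determining in the classical sense. Consequently, there is no number of observed modes, depending only on the viscosity and the size of the force, for which a data assimilation algorithm can track every Leray-Hopf solution. The proof starts from the recent OpenAI blowup solution and needs no knowledge of its continuation beyond the classical theory of weak solutions.
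\end{abstract}

\maketitle

\section{Introduction}

Data assimilation seeks to recover the state of a dynamical system from a time series of coarse measurements. For viscous fluids, its theoretical basis is the theorem of Foias and Prodi \cite{FP}: two solutions of the two dimensional Navier-Stokes equations approach each other as $t\to\infty$ once a fixed finite number of their Fourier modes do. Such modes are called \emph{determining}. Their number is bounded in terms of the viscosity, the domain and $\limsup_{t\to\infty}\|f(t)\|_{L^2}$, where $f$ is the possibly time dependent force; see \cite{JT, FMRT}, and \cite{KKZ} for more general functionals.

Azouani, Olson and Titi \cite{AOT} turned this fact into an algorithm, the \emph{AOT algorithm}. If $\frac{d}{dt}u=\mathcal N(u)$ and the low modes $P_Nu$ are observed, one solves
\begin{equation}\label{aot}
\frac{d}{dt}\hat u=\mathcal N(\hat u)-\mu P_N(\hat u-u)
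\end{equation}
from an arbitrary initial value. In two dimensions, for suitable $\mu$ and $N$, the solution $\hat u$ \emph{tracks} $u$, that is, $\hat u-u\to0$.

In three dimensions, the corresponding results involve the individual solution. Constantin, Foias, Manley and Temam \cite{CFMT} obtained determining modes for uniformly regular solutions. Cheskidov, Dai and Kavlie \cite{CDK} attached to each weak solution a time dependent determining wave number, which has bounded average but is unbounded at a singularity. Biswas and Price \cite{BP} proved the tracking and determining properties under a condition on the observed data alone, and Balakrishna and Biswas \cite{BB} later showed that conditions of this kind are equivalent to regularity. Whether the 3D NSE have finitely many determining modes without any such condition has remained open; see the introduction of \cite{CDK}.

The recent counterexamples to well-posedness do not answer this question. The non-unique solutions in \cite{ABC, HWY} arise from a singular force or a singular initial value, and the blowup solution with smooth force constructed by OpenAI \cite{OAI} is described only up to its singular time. What is needed is a pair of solutions which stay apart forever, while their low modes do not.

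In this paper we show that the answer is negative. We construct a time-periodic force $f_0$ on the torus which is bounded in time with values in every Sobolev space. For every $N$, there is a smooth $g$, as small as we wish in any prescribed $C^k$-norm, such that the force $f_0+g$ admits two time-periodic Leray-Hopf solutions with
\begin{equation}\label{intro}
P_Nu(t)=P_Nv(t)\quad\text{and}\quad u(t)\ne v(t)\qquad\text{for all } t\in\R
\end{equation}
(Theorem \ref{thm:main}). The essential point is that the force does not grow with $N$. It follows that a single bounded force has no finite set of determining modes (Theorem \ref{thm:single}), and that no data assimilation algorithm based on a fixed set of modes has an unconditional tracking property (Theorem \ref{thm:da}). Our forces depend on time, as in the classical two dimensional theory. We do not settle the case of a time independent force.

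We briefly describe the proof. The fields $m\pm w$ solve the 3D NSE with the same force exactly when $w$ solves the equation linearized about $m$. We take for $m$ a flow which blows up periodically. Just before a blowup, it contains centrifugally unstable swirls at arbitrarily small scales, and these amplify a wave packet by an arbitrarily large factor. Between blowups, a second wave is trapped in a fixed shear layer, away from the singularities. The two waves form a time-periodic approximate solution with no low modes. We then make it exact by a small change of $m$, using $m$ as a control. The pressure allows this control to act at a distance, and thereby to pass the perturbation from one wave to the other. After the blowup, $m$ is an unknown weak solution. This does no harm, because all corrections vanish to infinite order with respect to its local time of regularity.

Several ingredients are borrowed. The wave packet is a short wave instability as in \cite{FV, LH}, and its cycle of growth, shearing and decay follows the pulses in \cite{OAI}. The trapped wave is built from eigenfunctions of the complex harmonic oscillator \cite{Da}. Cutting off a vector potential in order to glue in the solution of \cite{OAI} appears in \cite{CCN}. Generating commutators by oscillating controls is classical \cite{SL}; see \cite{AS} for related arguments for fluids. Coefficients which hand a solution from one mode to another underlie the counterexamples for abstract parabolic equations in \cite{EKZ}.

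Section \ref{sec:prelim} fixes notation and states what we use from \cite{OAI}. We construct the approximate solution in Section \ref{sec:approx} and correct it in Section \ref{sec:exact}. The main results are stated and proved in Section \ref{sec:main}.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $\T=(\R/2\pi\Z)^3$ and let $H$ be the space of square integrable, divergence free fields on $\T$ with mean zero. Its inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, while $|\cdot|$ denotes pointwise magnitude. Let $\PP$ be the orthogonal projection onto $H$, $A=-\Delta$ and $B(u,v)=\PP(u\cdot\nabla v)$. For $k\in\Z$, the norm of $H^k$ is $\|u\|_k=\|A^{k/2}u\|$. We denote by $H_N\subset H$ the span of the Fourier modes of wave number at most $N$, and by $P_N$ the orthogonal projection onto $H_N$. The 3D NSE read
\begin{equation}\label{nse}
\partial_tu+\nu Au+B(u,u)=f .
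\end{equation}
The substitution $u\mapsto\nu u(x,\nu t)$ reduces everything to $\nu=1$, which we assume in all proofs. A \emph{Leray-Hopf solution} is a weakly continuous weak solution in $L^\infty_{loc}H\cap L^2_{loc}H^1$ such that
\[
\tfrac12\|u(t)\|^2+\nu\int_{t_0}^t\|u\|_1^2\le\tfrac12\|u(t_0)\|^2+\int_{t_0}^t(f,u)
\]
for almost every $t_0$, including $t_0=0$, and all $t\ge t_0$. We refer to \cite{RRS} for the classical theory. Let $\mathcal F$ be the class of forces which belong to $L^\infty(\R;H^k)$ for every $k$.

We write $\LL_aw=\LL_wa=B(a,w)+B(w,a)$, and $D\phi$ for the symmetric part of $\nabla\phi$. For divergence free fields,
\begin{equation}\label{bilinear}
(\LL_aw,\phi)=-2\int a\cdot(D\phi)w,\qquad
\|\LL_aw\|_{k-1}\le C_k\|a\|_{|k|+2}\|w\|_k .
\end{equation}

\begin{lem}\label{lem:add}
If $m$ is a Leray-Hopf solution with force $f_0$ and $a$ is a smooth $H$-valued field on $\T\times\R$, then $m+a$ is a Leray-Hopf solution with force $f_0+\partial_ta+Aa+\LL_ma+B(a,a)$.
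\end{lem}
\begin{proof}
The equation is immediate. Expand $\|m+a\|^2$ and compute $\frac d{dt}(m,a)$ by testing the equation for $m$ with $a$. The trilinear terms cancel by the antisymmetry of $B$, so the energy inequality for $m+a$ reduces to that for $m$.
\end{proof}

\subsection{Determining Modes}
We use the classical definition \cite{JT, FMRT}.
\begin{dfn}\label{def:det}
The modes in $H_N$ are \emph{determining} for $f\in L^\infty(0,\infty;H)$ if the following holds. Whenever $u$ and $v$ are Leray-Hopf solutions with forces $f$ and $\tilde f$, and both $\|f-\tilde f\|$ and $\|P_N(u-v)\|$ tend to zero as $t\to\infty$, so does $\|u-v\|$.
\end{dfn}

\subsection{The Blowup Solution}
The following is the only result we use which is not classical. Here $(r,\theta,z)$ are cylindrical coordinates.

\begin{thm}[OpenAI \cite{OAI}]\label{thm:OAI}
There are $h\in(0,\frac1{100})$, $c_0>0$, a force $F\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution $U$ of the Navier-Stokes equations on $\R^3\times[0,1)$ with $\nu=1$, $U(0)=0$ and fixed compact spatial support, such that:
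\begin{itemize}
\item[(i)] $\|U(t)\|_{L^\infty}\le C(1-t)^{-C}$ for some $C$;
\item[(ii)] for some $\Theta\in C^\infty([0,c_0])$ with $\Theta(0)>0$,
\begin{equation}\label{exterior}
U=r^{-1-2h}\,\Theta\Big(\frac{1-t}{r^2}\Big)e_\theta\quad\text{if }\ r\le c_0,\ |z|\le2r,\ 0<1-t\le c_0r^2 .
\end{equation}
\end{itemize}
\end{thm}

The solution is that of \cite[Theorem 1.1]{OAI}. Property (ii) is its exact heat exterior \cite[Theorem 3.1 and Appendix A]{OAI}; see also \cite[Section 5.3]{LR}. The formula holds near the singular point wherever $r^2$ exceeds a large multiple of the scale $q\sim(1-t)+|z|^{2/(1-2h)}$, and this includes the region in \eqref{exterior}. Property (i) comes from the estimates of \cite[Section 9]{OAI}, which bound the velocity by a power of $q$. The value of the exponent plays no role below.

\section{An Approximate Solution of the Linearized Equation}\label{sec:approx}

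\subsection{The Background Flow}

\begin{lem}\label{lem:m}
There are $0<t_*<T$, a $T$-periodic Leray-Hopf solution $m$ on $\T$ with a $T$-periodic force $f_0\in\mathcal F$, and a $T$-periodic Lipschitz function $s:\R\to[0,1]$, positive almost everywhere and with $s(t_*)=0$, such that:
\begin{itemize}
\item[(a)] $\|\partial_t^jm(t)\|_k\le C_{jk}\,s(t)^{-C(1+j+k)}$ for all $j,k\ge0$ when $s(t)>0$;
\item[(b)] every interval of length $\delta\le1$ contains an interval of length $c\delta^2$ on which $s\ge c\delta^2$;
\item[(c)] $m=(x_1-\pi)^2e_3$ for $|x_1-\pi|\le1$;
\item[(d)] $m$ satisfies \eqref{exterior}, with $t_*-t$ in place of $1-t$ and with new $c_0$ and $\Theta$, and $s(t)\ge(t_*-t)^C$ for small $t_*-t>0$.
\end{itemize}
\end{lem}

\begin{proof}
Take a global suitable Leray solution on $\R^3$ with force $F$ and zero initial value, extended by zero to $t<0$. By weak-strong uniqueness it extends $U$, so we call it $U$ as well. For some $T_1$ it is smooth for $t\ge T_1-1$.

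Call $t_0$ \emph{good} if $U(t_0)\in H^1(\R^3)$ and the energy inequality holds from $t_0$. Almost every time is good. For good $t_0$, put $X=1+\|U(t_0)\|_{H^1}$. Then $U$ is strong on $I(t_0)=(t_0,t_0+cX^{-4})$, with $H^1$-norm at most $2X$. Set
\[
s(t)=\sup_{t_0\ \text{good}}\dist\big(t,\R\setminus I(t_0)\big).
\]
This function is Lipschitz. It is positive at all but countably many good times, and $s(1)=0$ because $U$ is unbounded by \eqref{exterior}. The smoothing estimates for strong solutions, rescaled to time $s(t)$, give (a) for $U$. By the energy bound, the first half of an interval of length $\delta$ contains a good time with $X^2\le C/\delta$, which gives (b). Integrating
\[
\frac d{dt}\|\nabla U\|_{L^2}^2\le C\|U\|_{L^\infty}^2\|\nabla U\|^2_{L^2}+C
\]
and using (i) and the energy bound, we get $\|U(t)\|_{H^1}\le C(1-t)^{-C}$ for $t<1$. This gives the lower bound on $s$ in (d).

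By the $\eps$-regularity theorem \cite{CKN} and interior regularity, there is $R$ such that $U$ and all its spatial derivatives are bounded for $|x|\ge R-1$, $t\le T_1+1$. The vector potential $\Upsilon=\curl(-\Delta)^{-1}U$ satisfies
\[
\partial_t\Upsilon=\Delta\Upsilon+\curl(-\Delta)^{-1}\big(F-\dv(U\otimes U)\big).
\]
The kernels are smooth off the diagonal and $U$ is bounded in $L^2$. Hence $\Upsilon$, $\partial_t\Upsilon$, the pressure and all their spatial derivatives are bounded for $R\le|x|\le R+2$, $t\le T_1+1$.

Let $\chi(x)$ be a cutoff equal to $1$ for $|x|\le R+1$ and to $0$ for $|x|\ge R+2$. Let $\zeta(t)$ be a cutoff equal to $1$ for $t\le T_1$ and to $0$ for $t\ge T_1+1$. Then $\zeta\curl(\chi\Upsilon)$, with the pressure multiplied by $\zeta\chi$, solves the equations with a compactly supported force all of whose spatial derivatives are bounded. It equals $U$ near the singular set of $U$, and elsewhere it is smooth in $x$ and Lipschitz in $t$. It therefore satisfies the local, and hence the global, energy inequality. It also inherits (a).

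Rescale this solution parabolically so that it is supported in $|x|<1$, place it on $\T$, and repeat it periodically in time with a pause between copies. Do the same with $\min\{s,c\}$, for a small $c>0$. Finally, add the steady shear $V(x_1)e_3$, where $V$ is smooth, has mean zero, is supported in $|x_1-\pi|<2$ and equals $(x_1-\pi)^2$ for $|x_1-\pi|\le1$. The two velocities have disjoint supports, so their sum has all the stated properties.
\end{proof}

Fix $N$. In this section and the next, $\la$ is a large integer and
\[
\La(t)=\la+s(t)^{-1}\qquad\text{for } t\in\mathcal R:=\{s>0\}.
\]
Note that $|\La'|\le C\La^2$. The constants $c,C>0$ may change from line to line. They may depend on $N$ and $m$, but never on $\la$ or $t$, and dependence on indices is displayed.

\begin{dfn}
A field $a$, depending on $\la$, is \emph{moderate}, respectively \emph{negligible}, if for all $j,k,M\ge0$ and all $t\in\mathcal R$ at which it is defined,
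\[
\|\partial_t^ja(t)\|_{H^k}\le C_{jk}\La(t)^{C(1+j+k)},\quad\text{respectively}\quad
\|\partial_t^ja(t)\|_{H^k}\le C_{jkM}\La(t)^{-M}.
\]
It is so \emph{relative to} $n(t)>0$ if these bounds hold with an extra factor $n(t)$.
\end{dfn}

Thus $m$ is moderate, and $\LL_ma$ is negligible if $a$ is. Since $s$ is Lipschitz, a negligible field on $\mathcal R$, extended by zero, is smooth on $\T\times\R$. It tends to zero in every $C^k$ as $\la\to\infty$.

\subsection{Nondegenerate Fields}
Let $\Gamma$ be the Green function of $-\Delta$ on $\T$ and let $\mathrm{Sym}_0$ be the space of traceless symmetric $3\times3$ matrices. For $x_0\in\T$, let $\mathcal S(x_0)$ be the set of $\mathrm{Sym}_0$-valued functions on $\T\setminus\{x_0\}$ of the form
\begin{equation}\label{family}
\sS(x)=D\psi(x)+\big[\nabla^2(c_1\cdot\nabla+c_2:\nabla^2)\Gamma\big](x_0-x),
\end{equation}
where $(\psi,c_1,c_2)$ is a unit vector of $H_N\times\R^3\times\mathrm{Sym}_0$. The first term will test the low modes, and the second the pressure at $x_0$.

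\begin{dfn}\label{def:nd}
A smooth field $w$ on $\T$ is \emph{nondegenerate of size} $n>0$ if for every $x_0$ and every $\sS\in\mathcal S(x_0)$ there is a point $x$ with
\[
\dist(x,x_0)\ge\la^{-C},\qquad|\curl(\sS w)(x)|\ge\la^{-C}n .
\]
\end{dfn}

\begin{lem}\label{lem:nd}
Let $\eps,\gamma\in[\la^{-C},1]$ with $\eps/\gamma\to0$ as $\la\to\infty$. Suppose that for every $x_0$ there are $d\le1$ and a ball $\mathcal B$ of radius $\rho\in[\la^{-C},\la^{-1/2}d]$, centered at distance at least $d$ from $x_0$, on which
\[
|w|\le Cn,\qquad\Big|\nabla w-n\re\sum_{j=1}^3i\,b^j\otimes\xi^je^{i\xi^j\cdot x}\Big|\le\eps n\Xi .
\]
Here $b^j\in\mathbb C^3$, $\xi^j\in\R^3$, $|b^j|\le C$ and $c\Xi\le|\xi^j|\le C\Xi$. Suppose also that $\Xi$ and $|\xi^j\pm\xi^{j'}|$, $j\neq j'$, are at least $(\eps\rho)^{-1}$, and that
\begin{equation}\label{pol}
\sum_j|\xi^j\times\sS b^j|^2\ge\gamma\,\Xi^2|\sS|^2\qquad\text{for all }\sS\in\mathrm{Sym}_0 .
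\end{equation}
Then, for large $\la$, $w$ is nondegenerate of size $n$.
\end{lem}

\begin{proof}
We first claim that there is $l_0$ such that
\begin{equation}\label{jets}
\max_{l\le l_0}|\nabla^l\sS(x)|\ge c\qquad\text{for all }x\ne x_0\text{ and }\sS\in\mathcal S(x_0).
\end{equation}
By translation we may take $x=0$. If all derivatives of $\sS$ vanished at $0$, then $\sS\equiv0$ by analyticity. The singularity at $x_0$ would give $c_2=0$ and $c_1=0$, and then $\psi=0$, a contradiction. Compactness now proves \eqref{jets} for $x_0$ outside any given neighborhood of $0$.

For small $x_0$, let $\sS'$ be the second term in \eqref{family}. It is harmonic, so $\Delta\sS=D\Delta\psi$. Hence finitely many derivatives of $\sS$ at $0$ control $\psi$, and thus any given number of derivatives of $\sS'$ at $0$. Since $\Gamma-(4\pi|x|)^{-1}$ is smooth near $0$, homogeneity and the same compactness argument on the unit sphere give, for some $l_1$,
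\[
\max_{l\le l_1}|x_0|^l|\nabla^l\sS'(0)|\ge c\big(|x_0|^{-4}|c_1|+|x_0|^{-5}|c_2|\big)-C(|c_1|+|c_2|).
\]
So $c_1$ and $c_2$ are controlled too, and \eqref{jets} follows.

On $\mathcal B$ we have $|\nabla^l\sS|\le C_ld^{-5-l}$. Expand $\sS$ at the center of $\mathcal B$ to a fixed high order. Since $\rho/d\le\la^{-1/2}$, the Taylor remainder and $\rho$ times its gradient are $o(\rho^{l_0})$. Let $\Sigma^2$ be the average of $|\sS|^2$ over $\mathcal B$. By \eqref{jets} and the equivalence of norms on polynomials of fixed degree,
\[
\Sigma\ge c\rho^{l_0},\qquad\sup_{\mathcal B}\big(|\sS|+\rho|\nabla\sS|\big)\le C\Sigma .
\]
Therefore
\[
\curl(\sS w)=n\re\sum_ji\,\xi^j\times\sS b^je^{i\xi^j\cdot x}+O(\eps n\Xi\Sigma)\quad\text{on }\mathcal B.
\]
Square and average over $\mathcal B$. One integration by parts gains a factor $C\eps$ in each oscillating term. By \eqref{pol}, the average is at least $(\frac\gamma2-C\eps)n^2\Xi^2\Sigma^2\ge\la^{-C}n^2$.
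\end{proof}

\subsection{A Wave Trapped in the Shear Layer}

\begin{lem}\label{lem:W}
There are $0<\omega\le C\la^2$ and a smooth $H$-valued field $W$ on $\T\times\R$, supported in $|x_1-\pi|\le1$, with $P_NW=0$. Relative to $e^{-\omega t}$, $W$ is moderate and $(\partial_t+A+\LL_m)W$ is negligible. Moreover, $W(t)$ is nondegenerate of size $e^{-\omega t}$.
\end{lem}

\begin{proof}
Put $X=x_1-\pi$, $\mu=e^{i\pi/4}\sqrt\la$, $\omega=82\la^2+3\re\mu$, and
\[
\xi^1=\la(0,1,9),\quad\xi^2=\la(0,-1,9),\quad\xi^3=\la(0,9,1),\quad b^j=e_1\times\xi^j/|\xi^j| .
\]
We take
\[
W=\re\sum_{j=1}^3e^{-(82\la^2+3\mu)t}a_j(X,t)\,e^{i\xi^j\cdot x}b^j,
\]
with $a_j$ supported in $|X|\le1$. This field is divergence free, and $P_NW=0$ for $\la>N$. By Lemma \ref{lem:m}(c), applying $\partial_t+A+\LL_m$ to $W$ replaces $a_j$ by
\[
\mathcal P_ja_j=(\partial_t-\partial_X^2+i\xi^j_3X^2-3\mu)a_j .
\]
The functions $\phi_1=\phi_2=e^{-3\mu X^2/2}$ and $\phi_3=\la^{1/4}Xe^{-\mu X^2/2}$ satisfy $\mathcal P_j\phi_j=0$. Let $\chi$ be a cutoff supported in $|X|\le\frac12$ and equal to $1$ near $0$. The error $\mathcal P_j(\chi\phi_j)$ is $O(e^{-c\sqrt\la})$ in each $C^k$, but it is not yet negligible, since it does not vanish with $s$. We move it to times at which $s$ is not small. We drop the index $j$.

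Let $R_l=1-1/l$, choose $l_0$ with $2^{l_0}\le\la<2^{l_0+1}$, and put $E_{l_0}=\mathcal P(\chi\phi)$. Suppose that $l\ge l_0$ and that $E_l$ is smooth and supported in $|X|\le R_l$. By Lemma \ref{lem:m}(b), there is a smooth partition of unity $\{\zeta_i(t)\}$ with bounded overlap such that $\zeta_i$ is supported in an interval $(t_i,t_i+C2^{-l})$, $|\zeta_i^{(k)}|\le C_k4^{kl}$, and $s\ge c4^{-l}$ on the support of $\zeta_i'$. Let $v_i$ solve $\mathcal Pv_i=-E_l$ on $|X|<1$ with zero boundary values and $v_i(t_i)=0$. Let $\chi_l$ be a cutoff equal to $1$ for $|X|\le\frac12(R_l+R_{l+1})$ and supported in $|X|\le R_{l+1}$. Define
\[
d_l=\chi_l\sum_i\zeta_iv_i,\qquad g_l=\chi_l\sum_i\zeta_i'v_i,\qquad E_{l+1}=-\sum_i\zeta_i[\partial_X^2,\chi_l]v_i .
\]
Then $\mathcal Pd_l=-E_l+g_l+E_{l+1}$.

The potential in $\mathcal P$ is $O(\la)=O(2^l)$. Over times $C2^{-l}$, the kernel of $\mathcal P$ is therefore bounded by a constant times the heat kernel. The supports of $\chi_l'$ and $E_l$ are at distance at least $c/l^2$. Together with interior estimates, this gives
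\[
\|E_{l+1}\|_{C^k}\le C_k2^{C_kl}\exp(-c2^l/l^4)\,\|E_l\|_{L^\infty}.
\]
For large $\la$, it follows by induction that $\|E_l\|_{L^\infty}\le1$. Hence $\|E_l\|_{C^k}\le C_{kM}2^{-Ml}$ for all $l\ge l_0$ and all $k,M$. By parabolic regularity, which costs only powers of $2^l$, the same bounds hold for $d_l$ and $g_l$.

Set $a=\chi\phi+\sum_ld_l$. Then $a-\chi\phi=O(\la^{-M})$ in $C^k$ for all $k,M$, and $\mathcal Pa=\sum_lg_l$. This sum is negligible, because $\La\le C4^l$ on the support of $g_l$.

Finally, we apply Lemma \ref{lem:nd} with $d=1$, $\rho=\la^{-1/2}$, $\Xi=\la$ and $\eps=C\la^{-1/4}$, on a ball centered on the plane $X=\la^{-1/4}$. There each $a_j$ equals a constant of modulus comparable to $1$, up to $O(\la^{-1/4})$. If $\xi^j\times\sS b^j=0$ for all $j$, then $b^j\cdot\sS b^j=e_1\cdot\sS b^j=0$. The $b^j$ are three pairwise independent vectors in $e_1^\perp$ and $\sS$ is traceless, so $\sS=0$. Thus \eqref{pol} holds with $\gamma=c$.
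\end{proof}

\subsection{A Wave Packet Amplified by the Blowup}
Put
\begin{equation}\label{scales}
L=\la^3,\quad K=L^{24},\quad\ell=K^{-1/h},\quad t=t_*-\ell^{2+2h}L\,(\tau_1+1-\tau),
\end{equation}
where $\tau$ is a new time variable and $\tau_1$ is the constant in the next lemma.

\begin{lem}\label{lem:Z}
There are $\tau_0<\tau_\sharp<\tau_1$ and a Lipschitz function $\Psi_*$ on $[\tau_0,\tau_1]$, all independent of $\la$, with
\[
\Psi_*(\tau_0)<0,\qquad\Psi_*(\tau_\sharp)>0,\qquad\Psi_*(\tau_1)<0,
\]
and a smooth field $Z$, defined for $\tau_0\le\tau\le\tau_1$ and supported in $|x|\le2\ell$, with the following properties. Relative to $e^{L\Psi_*}$, $Z$ is moderate, while $Z-\PP Z$, $P_NZ$ and $(\partial_t+A+\LL_m)\PP Z$ are negligible. At each time, $Z$ is nondegenerate of size $e^{L\Psi_*}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:m}(d), $\La\le\la^C$ on this time interval. It therefore suffices to make the errors smaller than every power of $\epsilon:=1/L$.

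Let $(r,\theta,z)$ be the cylindrical coordinates of $x/\ell$. For $\frac12\le r\le\frac32$ and $|z|\le1$, we have $m=\ell^{-1-2h}r\widetilde\Omega e_\theta$. Here $\widetilde\Omega(r,\tau,\epsilon)$ is smooth up to $\epsilon=0$, and
\[
\widetilde\Omega=\Omega+O(\epsilon^{47}),\qquad\Omega(r)=\Theta(0)r^{-2-2h}.
\]
The linearized equations become
\[
\epsilon\,\partial_\tau w+\widetilde\Omega\,\partial_\theta w-2\widetilde\Omega w_\theta e_r+(2\widetilde\Omega+r\partial_r\widetilde\Omega)w_re_\theta-K^{-2}\Delta w+\nabla q=0,\qquad\dv w=0,
\]
where $\partial_\theta$ acts on the cylindrical components. For a parameter $|\beta|\le1$ and a constant $\kappa>0$, we look for a solution
\[
(w,q)=e^{i\Phi+L\Psi}(b,K^{-1}\varpi),\qquad\Phi=K\big(\kappa z+\beta r-\Omega(r)\tau\big)+L^{23}\theta,
\]
with $\Psi=\Psi(r,\tau,\beta)$ real and $b_r,b_\theta,b_z,\varpi$ independent of $\theta$. Note that $\epsilon\partial_\tau\Phi+\Omega\partial_\theta\Phi=0$. Put
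\[
\xi=(\beta-\Omega'\tau)e_r+\kappa e_z=|\xi|(\sin\alpha\,e_r+\cos\alpha\,e_z),\qquad\mathsf Mb=2\Omega(b_\theta e_r+hb_re_\theta).
\]
The equations for $(b,\varpi)$ are
\begin{equation}\label{wkb}
\begin{aligned}
(\partial_\tau\Psi+|\xi|^2-\mathsf M)b+i\varpi\xi+\epsilon\,(\partial_\tau b+ir^{-1}\varpi e_\theta)&=\epsilon^2\mathcal K_1(b,\varpi),\\
\xi\cdot b+\epsilon\,r^{-1}b_\theta&=\epsilon^2\mathcal K_2b,
\end{aligned}
\end{equation}
where $\mathcal K_1,\mathcal K_2$ are differential operators in $(r,z)$ with coefficients smooth in $(r,\tau,\beta,\epsilon)$.

The plane $\xi^\perp$ is spanned by $e_\theta$ and $e_\alpha=\cos\alpha\,e_r-\sin\alpha\,e_z$. The projection of $\mathsf M$ to this plane has the simple eigenvalues $\pm2\sqrt h\,\Omega\cos\alpha$, with eigenvectors $b_\pm=e_\alpha\pm\sqrt h\,e_\theta$. We therefore set
\[
\Psi=-C_0(r-1)^2+\int_0^\tau\Big(\frac{2\sqrt h\,\Omega\,\kappa}{|\xi|}-|\xi|^2\Big)d\tau'
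\]
and solve \eqref{wkb} in powers of $\epsilon$. The equations of order $l$ determine the $l$th coefficient of $b$ up to a term $a_lb_+$. As the eigenvalue is simple, the solvability condition at order $l+1$ is an ordinary differential equation $\partial_\tau a_l+\varkappa a_l=F_l$. Here $\varkappa$ is smooth, $F_0=0$, and $F_l$ is obtained by applying differential operators to earlier coefficients.

At $\tau=0$ we prescribe $a_l=0$ for $l\ge1$, and $a_0=\chi(r,z)$, where $\chi\in C_c^\infty((\frac12,\frac32)\times(-1,1))$ equals $1$ on $[\frac34,\frac54]\times[-\frac12,\frac12]$. All coefficients are then supported in the support of $\chi$, and $a_0\ne0$ where $\chi\ne0$. Borel's lemma gives $(b,\varpi)$, with the same support and smooth in $(r,z,\tau,\beta,\epsilon)$, solving \eqref{wkb} to infinite order at $\epsilon=0$.

Choose $\kappa^2<2\sqrt h\,\Omega(1)$. For $r=1$ and $\beta=0$, the integrand in $\Psi$ is positive at $\tau'=0$ and tends to $-\infty$ as $\tau'\to\infty$. So there are $\tau_0<0<\tau_\sharp<\tau_1$ at which $\Psi(1,\cdot,0)$ has the signs in the statement. Let
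\[
\Psi_*(\tau)=\max_{1/2\le r\le3/2}\Psi(r,\tau,0).
\]
For large $C_0$, this function has the same signs, and for $\tau_0\le\tau\le\tau_1$ the maximum is attained in $|r-1|\le\frac18$. Define
\[
Z=\re\sum_{\beta\in\{0,\epsilon,2\epsilon\}}e^{i\Phi+L\Psi}b .
\]
The three factors $e^{L\Psi}$ are comparable to each other and at most $Ce^{L\Psi_*}$, and each derivative costs $\la^C$. So $Z$ is moderate relative to $e^{L\Psi_*}$, and its divergence and its error in the equation are negligible. Repeated integration by parts in $z$ shows the same for its mean and for $P_NZ$. This proves all the claims except nondegeneracy.

For that, we apply Lemma \ref{lem:nd} on a ball of radius $\rho=\ell\epsilon^{18}$. Its center has $z=0$, a maximizing value of $r$, and $\theta$ chosen so that $d=\ell/2$ is admissible. The $\xi^j$ are the gradients in $x$ of the three phases at the center, and $\Xi=K/\ell$. On the ball, the phases are affine up to $O(\epsilon^{12})$ and the amplitudes are constant up to a relative error $O(\epsilon^{17})$. Also $\rho|\xi^j\pm\xi^{j'}|\ge\epsilon^{-5}$. We may thus take $\eps=C\epsilon^5$, and it remains to prove \eqref{pol} with $\gamma=c\epsilon^4$.

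Suppose that $\beta\mapsto\xi\times\sS b_+$ vanishes with its first two derivatives at $\beta=0$. We may use $\alpha$ as the variable instead of $\beta$. Then $e_\theta\cdot\sS b_+$ and $e_\alpha\cdot\sS b_+$ have a triple zero. The first is a combination of $1,\cos\alpha,\sin\alpha$, so it vanishes identically, and $\sS e_\theta=0$. The second is then a combination of $1,\cos2\alpha,\sin2\alpha$, so it too vanishes identically, and $\sS=0$. By compactness, for small $\epsilon$ the $2$-jet of $\beta\mapsto K^{-1}\nabla\Phi\times\sS b$ at $0$ has size at least $c|\sS|$, the gradient being taken in $x/\ell$. By Taylor's formula, one of its values at $\beta=0,\epsilon,2\epsilon$ has size at least $c\epsilon^2|\sS|$, as required.
\end{proof}

\subsection{The Periodic Approximate Solution}

\begin{prop}\label{prop:approx}
For large $\la$ there are a smooth $T$-periodic $H$-valued field $\bw$ with $P_N\bw=0$, and a positive $T$-periodic Lipschitz function $n$ with $|n'|\le\la^Cn$, such that, relative to $n$, $\bw$ is moderate and
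\[
E:=\partial_t\bw+A\bw+\LL_m\bw
\]
is negligible. For every $t$, $\bw(t)$ is nondegenerate of size $n(t)$.
\end{prop}

\begin{proof}
Let $t_\sharp\in(0,T)$ correspond to $\tau_\sharp$ under \eqref{scales}. Let $\zeta_1(\tau)$ be a cutoff supported in $(\tau_0,\tau_1)$ which equals $1$ wherever $\Psi_*\ge-c$. Let $\zeta_2(t)$ be a cutoff which equals $1$ on $[t_\sharp,t_\sharp+T]$ and falls to zero within time $c\ell^{2+2h}L$ on each side. Modulo $T$, this happens where $\Psi_*\ge c$. Set
\[
\bw(t)=(I-P_N)\PP\sum_{j\in\Z}(\zeta_1Z+\zeta_2W)(t-jT).
\]
Extend $e^{L\Psi_*}$ by zero and then periodically. Put $n=\max\{e^{-\omega t},e^{L\Psi_*}\}$ on $[t_\sharp,t_\sharp+T]$.

We have $e^{-C\la^2}\le e^{-\omega t}\le1$ on the support of $\zeta_2$, whereas $L=\la^3$. Hence $e^{L\Psi_*}$ dominates near $\tau_\sharp$, and $e^{-\omega t}$ dominates near $\tau_0$ and $\tau_1$. So $n$ extends to a periodic Lipschitz function. For the same reason, wherever a cutoff lies strictly between $0$ and $1$, the wave it multiplies is $O(e^{-cL}n)$ with all derivatives. At such times $\La\le\la^C$, so the errors due to the cutoffs are negligible relative to $n$. At each time, one of the two waves has size $n$ and cutoff equal to $1$, and the other is supported away from it. The assertions now follow from Lemmas \ref{lem:W} and \ref{lem:Z}.
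\end{proof}

\section{Correction to an Exact Solution}\label{sec:exact}

We now change $m$ by a negligible field so that the linearized equation has an exact solution close to $\bw$, with no low modes. The change has two parts. A feedback $\ts$ keeps the low modes equal to zero, and a control $\sigma$ keeps the solution close to $\bw$.

\subsection{A Feedback for the Low Modes}
Define $R_t:H_N\to H$ by $R_t\psi=\PP[(D\psi)\bw(t)]$. Since $\curl R_t\psi=\curl((D\psi)\bw)$, nondegeneracy with $c_1=0$, $c_2=0$ and the moderate bounds give $\|R_t\psi\|\ge\La^{-C}n\|\psi\|$. By \eqref{bilinear},
\[
(P_N\LL_{\bw}R_t\psi,\psi)=-2\|R_t\psi\|^2 .
\]
Hence the operator
\[
J(t,y)=R_t\,(P_N\LL_{\bw+y}R_t)^{-1}:H_N\to H
\]
is defined and smooth for $\|y\|_{-4}\le\La^{-C}n$. It is a right inverse of $P_N\LL_{\bw+y}$. Relative to $1/n$ it is moderate, and each derivative in $y\in H^{-4}$ costs a further factor $\La^C/n$. Put
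\[
J_t=J(t,0),\qquad\Pi=\Pi_t=I-\LL_{\bw}J_tP_N .
\]
Then $\Pi$ is a projection onto $\ker P_N$, the finite rank operator $I-\Pi$ is moderate, and $\Pi\LL_{\bw}R_t=0$.

Given a smooth control $\sigma$, we consider for $w=\bw+y$ the system
\begin{equation}\label{loop}
\partial_tw+Aw+\LL_{m+\sigma+\ts}w=0,\qquad
\ts=-J(t,y)P_N\big(E+\LL_\sigma\bw+\LL_{m+\sigma}y\big).
\end{equation}
This is a semilinear parabolic equation for $y$. A smooth solution persists as long as $t\in\mathcal R$ and $\|y\|_{-4}\le\La^{-C}n$. Since $P_NE=P_N\LL_m\bw$, the choice of $\ts$ gives $P_N\LL_{m+\sigma+\ts}w=0$. So the condition $P_Ny=0$ is preserved, and we always impose it. As $\ts$ lies in the range of $R_t$, applying $\Pi$ to \eqref{loop} yields
\begin{equation}\label{yeq}
\partial_ty+Ay+\Pi\big(\LL_my+\LL_\sigma\bw+\LL_{\sigma+\ts}y+E\big)=0 .
\end{equation}

\subsection{Commutators}
The next lemma says that commutators of controls which do not excite the low modes can push $\bw$ against any given test field, at polynomial cost.

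\begin{lem}\label{lem:bracket}
Fix $C_1$. Let $t\in\mathcal R$, and let $\phi\in H$ satisfy $\|\phi\|\ge\La^{-C_1}$ and $\|\phi\|_5\le\La^{C_1}$. Then there are moderate fields $a,b\in H$ such that, at time $t$,
\[
P_N\LL_a\bw=P_N\LL_b\bw=0,\qquad\big([\LL_a,\LL_b]\bw,\phi\big)\le-\La^{-C}n .
\]
The constants depend on $C_1$ but not on $\phi$.
\end{lem}

\begin{proof}
Normalize $n(t)=1$ and write $\mathsf D=D\phi$. By \eqref{bilinear},
\begin{equation}\label{Q}
Q(a,b):=\big([\LL_a,\LL_b]\bw,\phi\big)=2\int b\cdot\mathsf D\,\LL_a\bw-2\int a\cdot\mathsf D\,\LL_b\bw ,
\end{equation}
and $|Q(a,b)|\le\La^C\|a\|_1\|b\|$. We have $\|\mathsf D\|_{C^2}\le\La^C$ and $\|\mathsf D\|_{L^2}^2=\frac12\|\phi\|_1^2$. So $|\mathsf D|\ge\La^{-C}$ on some ball $\mathcal B$ of radius $\La^{-C}$, with center $x_0$. Below, a \emph{bump} is a nonnegative mollifier of integral one whose radius is a sufficiently high fixed power of $1/\La$. We distinguish two cases, according to an exponent $p_0$ chosen in the first.

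\emph{Case 1: $|\bw|\le\La^{-p_0}$ on $\mathcal B$.} Here we act through the pressure. Let $\mathcal C$ be the convex hull of the fields $\curl(\chi v)$, where $v$ is a unit vector and $\chi$ is a bump centered at distance at least $\la^{-C}$ from $x_0$, as in Definition \ref{def:nd}. Every $a\in\mathcal C$ is moderate and vanishes near $x_0$. Therefore, near $x_0$,
\[
\LL_a\bw=\nabla q_a,\qquad q_a(x)=2\int a(x')\cdot\nabla^2\Gamma(x-x')\,\bw(x')\,dx',
\]
and $q_a$ is harmonic there. Consider the linear map
\[
a\mapsto\big(-P_N\LL_a\bw,\ \nabla q_a(x_0),\ \nabla^2q_a(x_0)\big)\in H_N\times\R^3\times\mathrm{Sym}_0 .
\]
Its pairing with a unit vector $(\psi,c_1,c_2)$ is $2\int a\cdot\sS\bw$, with $\sS$ as in \eqref{family}. For $a=\curl(\chi v)$ this equals $2\int\chi v\cdot\curl(\sS\bw)$, which by nondegeneracy is at least $\La^{-C}$ for suitable $\chi$ and $v$. The image of $\mathcal C$ is convex, so it contains a ball of radius $\La^{-C}$ about the origin.

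Since $\mathsf D(x_0)$ is symmetric and traceless, there is a unit $\mathsf X\in\mathrm{Sym}_0$ with $|[\mathsf D(x_0),\mathsf X]|\ge c|\mathsf D(x_0)|$. Choose $a\in\mathcal C$ with
\[
P_N\LL_a\bw=0,\qquad\nabla q_a(x_0)=0,\qquad\nabla^2q_a(x_0)=\La^{-C}\mathsf X .
\]
At $x_0$, the curl of $\mathsf D\nabla q_a$ is given by the antisymmetric part of $\mathsf D\nabla^2q_a$, so its size is at least $\La^{-C}$. Take $b=\curl(\chi v)$, with a bump $\chi$ at $x_0$ supported in $\mathcal B$. For a suitable unit vector $v$, the first term in \eqref{Q} is at most $-\La^{-C}$.

None of the exponents so far depends on $p_0$. On the other hand, $\|\LL_b\bw\|_{-1}\le\La^{C-p_0}$. Hence the second term in \eqref{Q} is $O(\La^{C-p_0})$, and so is the change in $Q$ when $b$ is replaced by $b-J_tP_N\LL_b\bw$. This replacement enforces $P_N\LL_b\bw=0$. Fixing $p_0$ large completes this case.

\emph{Case 2: $|\bw(x')|>\La^{-p_0}$ at some $x'\in\mathcal B$.} There are orthonormal vectors $v,v'$ with
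\[
(\bw\cdot v')\,(v\cdot\mathsf Dv)\ge c|\bw||\mathsf D|\qquad\text{at }x'.
\]
Indeed, take $v$ not parallel to $\bw$ with $v\cdot\mathsf Dv\ne0$, and take $\pm v'$ along the projection of $\bw$ to $v^\perp$. The constant is uniform by compactness. With a bump $\chi$ at $x'$ and $\vartheta=\mu\,v'\cdot x$, $\mu\ge1$, put
\[
a=\mu^{-1}\curl(\chi\sin\vartheta\ v\times v'),\qquad b=-\mu^{-1}\curl(\chi\cos\vartheta\ v\times v').
\]
With errors measured in $L^2$ and exponents independent of $\mu$,
\begin{align*}
a&=\chi v\cos\vartheta+O(\La^C/\mu),&\LL_a\bw&=-\mu(\bw\cdot v')\chi v\sin\vartheta+O(\La^C),\\
b&=\chi v\sin\vartheta+O(\La^C/\mu),&\LL_b\bw&=\mu(\bw\cdot v')\chi v\cos\vartheta+O(\La^C).
\end{align*}
The projection $\PP$ does not affect the leading terms on the right, as they are curls up to $O(\La^C)$. Consequently,
\[
Q(a,b)=-2\mu\int\chi^2(\bw\cdot v')(v\cdot\mathsf Dv)+O(\La^C)\le-\mu\La^{-C}+\La^C .
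\]
The fields $J_tP_N\LL_a\bw$ and $J_tP_N\LL_b\bw$ are $O(\La^C)$ in $H^1$. Subtracting them from $a$ and $b$ enforces the constraints and changes $Q$ by $O(\La^C)$. It remains to take for $\mu$ a sufficiently high fixed power of $\La$.
\end{proof}

\subsection{Tracking the Approximate Solution}
A short oscillating control now reduces the deviation $y$.

\begin{lem}\label{lem:burst}
Fix $C_1$. There is $p\ge2C_1+2$, and for each sufficiently large integer $M$ there is $\La_M$, with the following property. Let $t_0\in\mathcal R$, $\La=\La(t_0)\ge\La_M$ and $\delta=\La^{-p}$. Let $y_0\in\ker P_N$ be smooth, with
\[
\eta:=\|y_0\|_{-4}/n(t_0)\in[\La^{-M-1},\La^{-M}],\qquad\|y_0\|_{-3}\le\La^{C_1}\|y_0\|_{-4}.
\]
Then there is a smooth control $\sigma$, supported in $(t_0,t_0+\delta)$, such that the solution of \eqref{loop} with $y(t_0)=y_0$ exists on $[t_0,t_0+\delta]$ and
\begin{gather}
\|\partial_t^j\sigma\|_k\le C_{jkM}\La^{C(1+j+k)}\eta^{1/2},\qquad\|y(t)\|_{-4}\le\La^C\eta^{1/2}n(t_0),\label{b1}\\
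\|y(t_0+\delta)\|_{-4}\le(1-\delta^{1/2})\|y_0\|_{-4}.\label{b2}
\end{gather}
The exponents $p$ and $C$ do not depend on $M$.
\end{lem}

\begin{proof}
Normalize $n(t_0)=1$ and put $t_1=t_0+\delta$. In this proof, exponents $C$ are independent of both $p$ and $M$. We choose $p$ large, then $M$ large, and absorb factors depending on $M$ by taking $\La_M$ large. For large $p$, the interval $[t_0,t_1]$ lies in $\mathcal R$, and $\La$ and $n$ vary on it by at most a factor $2$.

The field $\phi_0=A^{-4}y_0/\eta$ has $\|\phi_0\|_4=1$ and $\|\phi_0\|_5\le\La^{C_1}$, so $\|\phi_0\|\ge\La^{-4C_1}$ by interpolation. It is orthogonal to $H_N$, while $\Pi_{t_0}^*\phi_0-\phi_0\in H_N$. Lemma \ref{lem:bracket} therefore applies to $\phi=\Pi_{t_0}^*\phi_0$ and gives fields $a,b$. Put
\[
Y=\Pi_{t_0}[\LL_a,\LL_b]\bw(t_0).
\]
Then $\|Y\|\le\La^C$, and the $H^{-4}$ inner product of $Y$ and $y_0$ is at most $-\La^{-C}\eta$. Hence there are exponents $q,q'$, independent of $p$ and $M$, such that
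\begin{equation}\label{descent}
\|y_0+\eps^2Y\|_{-4}\le(1-\La^{-q})\eta,\qquad\text{where }\eps^2=\La^{-q'}\eta .
\end{equation}
Choose $\varphi\in C_c^\infty(0,1)$ with $\int(\varphi')^2=1$ which is orthogonal to all polynomials of degree at most $M$. Set
\[
\sigma=\eps\delta^{-1}\big(\varphi'(\tau)a+\varphi''(\tau)b\big),\qquad\tau=(t-t_0)/\delta .
\]
Once $p$ is fixed, this gives the first bound in \eqref{b1}. For large $M$ we also have $\|\sigma\|_6\le1$.

Let $\mathcal A=A+\Pi\LL_m$. By \eqref{bilinear} and the energy estimate, the evolution operator $\mathcal U$ of $\partial_t+\mathcal A$ on $[t_0,t_1]$ has norm at most $2$ in $H^k$, $|k|\le10$. Define $y_1$ and $y_2$, vanishing at $t_0$, by
\[
(\partial_t+\mathcal A)y_1=-\Pi\LL_\sigma\bw,\qquad(\partial_t+\mathcal A)y_2=-\Pi\LL_\sigma y_1 .
\]
All the data are moderate. Dropping $\mathcal A$ and freezing $\Pi$ and $\bw$ at $t_0$ therefore costs only a factor $\delta\La^C$ in Duhamel's formula. Thus, in $H^3$,
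\[
y_1=-\eps(\varphi\LL_a+\varphi'\LL_b)\bw(t_0)+O(\eps\delta\La^C).
\]
Likewise $\|y_2\|\le\La^C\eps^2$ and, in $H$,
\begin{equation}\label{y2}
\begin{aligned}
y_2(t_1)&=\eps^2\,\Pi_{t_0}\int_0^1(\varphi'\LL_a+\varphi''\LL_b)(\varphi\LL_a+\varphi'\LL_b)\bw(t_0)\,d\tau+O(\eps^2\delta\La^C)\\
&=\eps^2Y+O(\eps^2\delta\La^C).
\end{aligned}
\end{equation}

At the final time, $y_1$ is far smaller than the estimate above suggests. With $F_a(t)=\mathcal U(t_1,t)\Pi_t\LL_a\bw(t)$, and $F_b$ defined in the same way,
\[
y_1(t_1)=-\eps\int_0^1\big(\varphi'(\tau)F_a(t_0+\delta\tau)+\varphi''(\tau)F_b(t_0+\delta\tau)\big)d\tau .
\]
We have $\partial_t^MF_a=\mathcal U(t_1,t)(\partial_t+\mathcal A)^M\Pi\LL_a\bw$. By the Leibniz rule and the moderate bounds, its norm is at most $C_M\La^{CM}$. Taylor's formula and the vanishing moments of $\varphi$ give
\begin{equation}\label{y1}
\|y_1(t_1)\|\le C_M(\delta\La^C)^M\le\delta^{M/2}\le\delta\eta .
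\end{equation}

By \eqref{yeq}, the remainder $y_3=y-y_1-y_2$ satisfies $y_3(t_0)=y_0$ and
\begin{equation}\label{y3}
\partial_ty_3+Ay_3=-\Pi\big(\LL_my_3+\LL_\sigma(y_2+y_3)+\LL_{\ts}y+E\big).
\end{equation}
As long as $\|y_3\|_{-4}\le2\eta$, we have $\|y\|_{-4}\le\La^C\eta^{1/2}$, so the solution persists. Since $P_N\LL_a\bw$ and $P_N\LL_b\bw$ vanish at $t_0$, we have $\|P_N\LL_\sigma\bw\|\le\La^C\eps$. Also $\|E\|\le\eta$, because $E$ is negligible. Hence $\|\ts\|_6\le\La^C\eta^{1/2}$ by \eqref{loop}. By \eqref{bilinear}, the right side of \eqref{y3} is then at most $\La^C\eta$ in $H^{-5}$. The estimates for the heat semigroup give
\[
\|y_3(t)-y_0\|_{-4}\le C\delta^{1/2}\big(\|y_0\|_{-3}+\La^C\eta\big)\le\delta^{1/2}\La^C\eta .
\]
For large $p$ this keeps $\|y_3\|_{-4}<2\eta$ up to $t_1$, which proves the second bound in \eqref{b1}. Together with \eqref{descent}, \eqref{y2} and \eqref{y1}, it also gives
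\[
\|y(t_1)\|_{-4}\le\big(1-\La^{-q}+\delta^{1/2}\La^C\big)\eta .
\]
For large $p$, this implies \eqref{b2}.
\end{proof}

\begin{prop}\label{prop:exact}
For large $\la$ there are smooth $T$-periodic $H$-valued fields $\sigma_*$ and $w$ such that $\sigma_*$ is negligible, $P_Nw(t)=0$ and $w(t)\ne0$ for all $t$, and
\begin{equation}\label{linear}
\partial_tw+Aw+\LL_{m+\sigma_*}w=0\qquad\text{for almost every }t .
\end{equation}
\end{prop}

\begin{proof}
Let $M(\La)$ increase to infinity, with $M(\La)\le\La$ and $M'\le1$. We let it grow so slowly that $\eta(t)=\La(t)^{-M(\La(t))}$ satisfies $\|E\|\le\eta n$ for large $\la$. For every such choice, $|(\log\eta n)'|\le\La^C$.

Let $(t_-,t_+)$ be a component of $\mathcal R$. It is bounded, because $s$ vanishes on $t_*+T\Z$. Pick $t'\in(t_-,t_+)$ and solve \eqref{loop} with $y(t')=0$ and $\sigma=0$ until the first time $t_0$ at which $\|y\|_{-4}=\eta n$. Up to this time $\|\ts\|_6\le\La^C\eta\le1$. Since the barrier $\eta n$ is reached from below, \eqref{yeq} and \eqref{bilinear} give, at $t_0$,
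\[
-\La^C\|y\|_{-4}^2\le\frac12\frac d{dt}\|y\|_{-4}^2\le-\|y\|_{-3}^2+\La^C\|y\|_{-4}\|y\|_{-3}.
\]
So there is $C_1$, independent of the choice of $M(\cdot)$, with
\[
\|y(t_0)\|_{-3}\le\La^{C_1}\|y(t_0)\|_{-4},\qquad|(\log\eta n)'|\le\La^{C_1}.
\]

We now require $M(\cdot)$ to grow slowly enough that, for all large $\La$, Lemma \ref{lem:burst} applies with $M=\lfloor M(\La)\rfloor$ and its constants satisfy $C_{jkM}\le\La$ for $j,k\le M$. Apply that lemma at $t_0$. On $[t_0,t_0+\delta]$ the barrier changes by a factor $1+O(\delta\La^{C_1})$, and $\delta\La^{C_1}\le\delta^{1/2}/\La$. By \eqref{b2}, $y$ is strictly below the barrier at time $t_0+\delta$. We continue with $\sigma=0$ until the barrier is reached again, and repeat. The lengths $\delta$ are bounded below on compact subsets of $\mathcal R$, so this defines $\sigma$ and $y$ on $[t',t_+)$.

By \eqref{b1}, $\sigma$ is negligible and $\|y\|_{-4}\le\La^C\eta^{1/2}n$. By \eqref{loop}, every $\|\ts\|_k$ is smaller than all powers of $1/\La$. Moreover,
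\[
\partial_ty+Ay+\LL_{m+\sigma+\ts}y=-E-\LL_{\sigma+\ts}\bw .
\]
Parabolic smoothing on time intervals of length $\La^{-C_k}$ costs only powers of $\La$, so $\|y\|_k\le C_{kM}\La^{-M}n$ for all $k$ and $M$. Differentiating this equation and the formula for $\ts$ in time, we find inductively that $\ts$ is negligible and that $y$ is negligible relative to $n$. All constants are independent of $t'$ and of the component.

Let $t'\downarrow t_-$. By the Arzel\`a-Ascoli theorem, a subsequence of $(\sigma+\ts,y)$ converges, locally with all derivatives, to a pair $(\sigma_*,y)$ on $(t_-,t_+)$. The limit obeys the same bounds, $P_Ny=0$, and $w=\bw+y$ solves \eqref{linear} there. Do this on each component of $\mathcal R\cap(t_*,t_*+T)$, extend periodically, and set $\sigma_*=y=0$ outside $\mathcal R$. Both fields are smooth by their negligible bounds, and \eqref{linear} holds because $\mathcal R$ has full measure.

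Finally, nondegeneracy gives $\bw(t)\ne0$ for all $t$, and $\|\bw\|\ge\La^{-C}n>\|y\|$ on $\mathcal R$. So $w(t)\neq0$ for all $t$.
\end{proof}

\section{Failure of the Determining and Tracking Properties}\label{sec:main}

\subsection{Two Periodic Solutions with the Same Low Modes}

\begin{thm}\label{thm:main}
Let $\nu>0$. There are $T>0$ and a $T$-periodic force $f_0\in\mathcal F$ with the following property. For all $N,k\in\mathbb N$ and $\delta>0$ there is a $T$-periodic $g\in C^\infty(\T\times\R)$ with $\|g\|_{C^k}<\delta$ such that \eqref{nse} with $f=f_0+g$ has two $T$-periodic Leray-Hopf solutions $u,v$ satisfying
\[
P_Nu(t)=P_Nv(t)\ \text{ for all }t\in\R,\qquad\inf_{t\in\R}\|u(t)-v(t)\|>0 .
\]
\end{thm}

\begin{proof}
Take $T$, $m$ and $f_0$ from Lemma \ref{lem:m}; they do not depend on $N$. Take $\sigma_*$ and $w$ from Proposition \ref{prop:exact}, and put
\[
u=m+\sigma_*+\eps w,\qquad v=m+\sigma_*-\eps w .
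\]
By Lemma \ref{lem:add} and \eqref{linear}, both are Leray-Hopf solutions with the force $f_0+g$, where
\[
g=\partial_t\sigma_*+A\sigma_*+\LL_m\sigma_*+B(\sigma_*,\sigma_*)+\eps^2B(w,w).
\]
The first four terms are negligible. They are therefore smooth, and small in $C^k$ for large $\la$. Once $\la$ is fixed, the last term is small for small $\eps>0$. The difference $u-v=2\eps w$ is smooth and periodic, vanishes at no time, and has no modes in $H_N$.
\end{proof}

\begin{rem}
In two dimensions, the number of determining modes is bounded in terms of the Grashof number \cite{JT}. By Theorem \ref{thm:main}, in three dimensions it admits no bound in terms of $\nu$ and upper bounds for $\sup_t\|f(t)\|_k$, for any $k$. This is so even if one compares only time-periodic solutions with exactly the same force and exactly the same low modes.
\end{rem}

\subsection{A Single Force with No Finite Set of Determining Modes}

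\begin{thm}\label{thm:single}
Let $\nu>0$. There is $f\in\mathcal F$ for which no $H_N$ is determining in the sense of Definition \ref{def:det}. More precisely, there is a Leray-Hopf solution $u$ with force $f$ such that, for every $N$, some Leray-Hopf solution $v_N$ with a force $f_N\in\mathcal F$ satisfies
\[
\lim_{t\to\infty}\|f-f_N\|_k=0\ \text{ for all }k,\qquad P_N(u-v_N)\equiv0,\qquad\limsup_{t\to\infty}\|u-v_N\|>0 .
\]
\end{thm}

\begin{proof}
For each $N$, Proposition \ref{prop:exact} gives a pair $(\sigma_N,w_N)$. Taking $\la$ large and multiplying $w_N$ by a small constant, we may assume that $\sigma_N$, $\LL_m\sigma_N$ and $w_N$ have norm at most $1$ in $C^{N+2}$.

Let $(N_i)$ be a sequence in which each positive integer occurs infinitely often. Choose smooth $\chi_i,\alpha_i:\R\to[0,1]$ as follows. The $\chi_i$ have disjoint compact supports in $(0,\infty)$ tending to infinity, and $|\chi_i'|\le1$. The function $\alpha_i$ is supported where $\chi_i=1$, attains the value $1$, and satisfies $|\alpha_i'|\le1/i$. Put
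\[
u=m+\sum_i\big(\chi_i\sigma_{N_i}+\alpha_iw_{N_i}\big),\qquad v_N=u-2\sum_{i:\,N_i=N}\alpha_iw_N .
\]
These are Leray-Hopf solutions by Lemma \ref{lem:add}. By \eqref{linear}, the force of $u$ on the support of $\chi_i$ is, with indices omitted,
\[
f=f_0+\partial_t(\chi\sigma)+\chi A\sigma+\chi\LL_m\sigma+\chi^2B(\sigma,\sigma)+\alpha^2B(w,w)+\alpha'w .
\]
Elsewhere $f=f_0$. For fixed $k$, these expressions are uniformly bounded in $H^k$ when $N_i\ge k$, and there are only finitely many other pairs $(\sigma_N,w_N)$. Hence $f\in\mathcal F$. The force of $v_N$ is obtained by changing the sign of $\alpha_i$ whenever $N_i=N$. Thus
\[
f-f_N=2\sum_{i:\,N_i=N}\alpha_i'w_N ,
\]
which tends to zero in every $H^k$. The other two assertions follow from $P_Nw_N=0$ and $\inf_t\|w_N(t)\|>0$.
\end{proof}

\subsection{Consequences for Data Assimilation}
By an \emph{algorithm observing $H_N$} we mean any rule which assigns an $H$-valued function $\hat u(t)$ to the viscosity, the force and the full record $\{P_Nu(t)\}_{t\in\R}$. We require neither causality nor continuity.

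\begin{thm}\label{thm:da}
Let $\nu>0$ and $k\in\mathbb N$. There is $G<\infty$ such that, for every $N$, there is a time-periodic force with $\|f\|_{L^\infty(\R;H^k)}\le G$ for which the following hold.
\begin{itemize}
\item[(i)] Every algorithm observing $H_N$ fails to track some time-periodic Leray-Hopf solution $u$, that is, $\limsup_{t\to\infty}\|\hat u(t)-u(t)\|>0$.
\item[(ii)] For some time-periodic Leray-Hopf solution $u$ and every $\mu>0$, the AOT system \eqref{aot} has a time-periodic solution $\hat u$ with $\inf_t\|\hat u(t)-u(t)\|>0$.
\end{itemize}
\end{thm}

\begin{proof}
Take $f,u,v$ from Theorem \ref{thm:main} with $\delta=1$, so that the bound on $f$ is independent of $N$. An algorithm returns the same $\hat u$ for $u$ and $v$, and so it cannot track both. For (ii), take $\hat u=v$; the feedback term then vanishes identically.
\end{proof}

\begin{rem}
Thus, in the class of Leray-Hopf solutions with bounded forces, modal data assimilation requires either a condition on the flow, such as that of \cite{BP}, or a resolution which adapts to the flow, as in \cite{CDK}.
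\end{rem}

\begin{rem}
The force $f_0$ is smooth in space and time outside a closed set of times of measure zero. Across that set we claim only that its spatial derivatives are bounded, because the cutoff in Lemma \ref{lem:m} involves the pressure of a weak solution. We do not know whether our solutions are limits of Galerkin approximations. The analogues of Theorem \ref{thm:main} for time independent forces, and for volume elements or nodal values, remain open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS} A. A. Agrachev and A. V. Sarychev, \emph{Navier-Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech. 7 (2005), 108--152.

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, \emph{Non-uniqueness of Leray solutions of the forced Navier-Stokes equations}, Ann. of Math. 196 (2022), 415--455.

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014), 277--304.

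\bibitem{BB} A. Balakrishna and A. Biswas, \emph{A novel regularity criterion for the three-dimensional Navier-Stokes equations based on finitely many observations}, arXiv:2211.15048.

\bibitem{BP} A. Biswas and R. Price, \emph{Continuous data assimilation for the three-dimensional Navier-Stokes equations}, SIAM J. Math. Anal. 53 (2021), 6697--6723.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.

\bibitem{CCN} S. Cao, Z. Chi and P. Nie, \emph{Density of forces producing Navier-Stokes blowup}, arXiv:2609.10262.

\bibitem{CDK} A. Cheskidov, M. Dai and L. Kavlie, \emph{Determining modes for the 3D Navier-Stokes equations}, Phys. D 374--375 (2018), 1--9.

\bibitem{CFMT} P. Constantin, C. Foias, O. P. Manley and R. Temam, \emph{Determining modes and fractal dimension of turbulent flows}, J. Fluid Mech. 150 (1985), 427--440.

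\bibitem{Da} E. B. Davies, \emph{Pseudo-spectra, the harmonic oscillator and complex resonances}, Proc. R. Soc. Lond. A 455 (1999), 585--599.

\bibitem{EKZ} A. Eden, V. K. Kalantarov and S. V. Zelik, \emph{Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors}, Russian Math. Surveys 68 (2013), 199--226.

\bibitem{FMRT} C. Foias, O. Manley, R. Rosa and R. Temam, \emph{Navier-Stokes Equations and Turbulence}, Cambridge University Press, 2001.

\bibitem{FP} C. Foias and G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier-Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova 39 (1967), 1--34.

\bibitem{FV} S. Friedlander and M. M. Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. 66 (1991), 2204--2206.

\bibitem{HWY} T. Hou, Y. Wang and C. Yang, \emph{Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation}, arXiv:2509.25116.

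\bibitem{JT} D. A. Jones and E. S. Titi, \emph{Upper bounds on the number of determining modes, nodes, and volume elements for the Navier-Stokes equations}, Indiana Univ. Math. J. 42 (1993), 875--887.

\bibitem{KKZ} V. Kalantarov, A. Kostianko and S. Zelik, \emph{Determining functionals and finite-dimensional reduction for dissipative PDEs revisited}, J. Differential Equations 345 (2023), 78--103.

\bibitem{LR} Z. Lei and X. Ren, \emph{Finite-time blowup for Navier-Stokes with smooth forcing, Part I: Construction of self-similar solutions with admissible stress and flat remainder}, arXiv:2609.35406.

\bibitem{LH} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A 3 (1991), 2644--2651.

\bibitem{OAI} OpenAI, \emph{Finite time blowup for Navier-Stokes}, preprint, September 2026, \url{https://cdn.openai.com/pdf/32d9f210-8b73-45e0-91bc-82a30aef8a9a/navier-stokes.pdf}.

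\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and W. Sadowski, \emph{The Three-Dimensional Navier-Stokes Equations: Classical Theory}, Cambridge University Press, 2016.

\bibitem{SL} H. J. Sussmann and W. Liu, \emph{Limits of highly oscillatory controls and the approximation of general paths by admissible trajectories}, Proc. 30th IEEE Conference on Decision and Control (1991), 437--442.

\end{thebibliography}

\end{document}
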